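\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title{Nested Bethe ansatz for closed spin chains\\ with indecomposable representations}
\author{Claude}
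\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the spectral problem of closed spin chains based on $\mathcal Y(gl(m|n))$ or $\widehat{\mathcal U}_q(gl(m|n))$, with an arbitrary finite dimensional weight module at each site, for generic twist, inhomogeneities and $q$. When the sites carry highest weight modules, atypical ones included, the transfer matrices have simple joint spectrum and regularised Bethe vectors form a basis. For general indecomposable modules we determine all generalised eigenspaces and the action of the transfer matrices on them. We also show that the twist cannot be removed.
\end{abstract}

\section{Introduction}

The Bethe ansatz turns the diagonalisation of a transfer matrix into a system of algebraic equations. In higher rank, the eigenvectors come from its nested version \cite{KR}. Belliard and Ragoucy \cite{BR} carried out this construction uniformly for Yangians, quantum affine algebras and their super analogues, with any highest weight module at each site: a solution of the Bethe equations gives a vector which, if non-zero, is an eigenvector. For super-Yangians, Lu \cite{Lu} extended this to the higher transfer matrices. These theorems do not say whether all the eigenvectors are obtained.

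Completeness is known for $gl(2)$ chains with arbitrary spins and generic parameters \cite{TV}, for $gl(n)$ chains of vector representations \cite{MTV}, for $gl(1|1)$ \cite{LM}, and, in terms of Wronskian equations, for $gl(m|n)$ chains of vector representations \cite{CLV}. For the super Gaudin model, simplicity of the spectrum was proved for polynomial and for unitarizable modules \cite{CL,CCL}. In higher rank these super results all concern unitarizable modules, and many irreducible $gl(m|n)$-modules are not of this kind. Less is known about indecomposable modules. In \cite[section 2.5]{BR} it is argued that the ansatz should apply to all of them, and this is shown for tensor products of two irreducible modules.

The present paper treats all finite dimensional weight modules, in the rational and the trigonometric case, for generic parameters (theorem \ref{main}). For highest weight modules the ansatz is complete. For arbitrary modules, the generalised eigenspaces are labelled by the Bethe vectors of the irreducible chains, and the transfer matrices act on them through an explicit local algebra. This decides the question raised in \cite{BR}: Bethe vectors built on highest weight vectors span the space of states exactly when each site is generated by such vectors, and otherwise the theorem supplies the missing vectors. Our Bethe vectors are regularised, that is, limits of those of \cite{BR} are allowed. Limits have been used before for singular solutions \cite{NW} and for Jordan chains \cite{GN,NGW}.

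We obtain simple spectrum from cyclicity and self-adjointness, a strategy familiar from \cite{FFR}. Cyclicity is proved in a Gelfand--Tsetlin limit (compare \cite{NO}), using the diagram calculus of Brundan and Stroppel \cite{Br,BS}. The usual form on a Kac module is in general indefinite, so for self-adjointness we construct another one, which depends on the twist and is positive definite.

Section \ref{s:alg} fixes the notation and states the theorem. Section \ref{s:gen} solves the Bethe equations for generic highest weights, and section \ref{s:one} deals with a single site. The theorem is proved in section \ref{s:chain}. Section \ref{s:app} gives its consequences and its limitations.

\section{Algebraic structures and main theorem}\label{s:alg}

\subsection{Transfer matrices}

Let $N=m+n$, with $s_i=1$ for $i\le m$ and $s_i=-1$ for $i>m$. Let $e_{ij}$ be the generators of $\fg=gl(m|n)$ and $\cV=\CC^{m|n}$. The case $n=0$ is allowed. We put $q=e^h$ and $\langle x\rangle=\sinh(hx)/\sinh h$, and use additive spectral parameters. The value $h=0$ stands for the Yangian, with $\hbar=-1$ in the notation of \cite{BR}. The Lax matrices are
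\[
\mathcal L(u)=u+\EE,\quad \EE=\sum_{i,j}s_jE_{ij}\otimes e_{ji}\quad(h=0),\qquad
\mathcal L(u)=\frac{q^uL^+-q^{-u}L^-}{q-q^{-1}}\quad(h\neq0).
\]
The diagonal entries of $L^\pm$ are normalised to $q^{\pm s_ie_{ii}}$, so that the second matrix tends to the first as $h\to0$. A chain with modules $W_1,\dots,W_L$ and inhomogeneities $z_l$ has space of states $\cH=W_1\otimes\dots\otimes W_L$ and monodromy matrix
\[
T(u)=\sum E_{ij}\otimes t_{ij}(u)=\mathcal L^{\langle1\rangle}(u-z_1)\cdots\mathcal L^{\langle L\rangle}(u-z_L).
\]
Given a twist $\kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_N)$, let $t_p(u)$ be the supertrace of $\kappa^{\otimes p}\,T_p(u)\cdots T_1(u-p+1)$ over the ($q$-)antisymmetric subspace of $\cV^{\otimes p}$. By the usual fusion procedure these operators commute. They generate the \emph{Bethe algebra} $\fB$, and $t(u)=t_1(u)$ is the transfer matrix.

An \emph{eigenvalue} $\tau$ will mean a joint eigenvalue of $\fB$, and $\cH[\tau]$ is its generalised eigenspace. The spectrum is \emph{simple} if all these spaces have dimension one. \emph{Generic} means outside the zero set of a non-zero holomorphic function of $(\kappa,z)$ in the Yangian case, and of $(h,\kappa,z)$ in the quantum case.

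\subsection{Finite dimensional representations}

All modules are weight modules, and the parity of a vector is fixed by its weight. We write $\Delta(\lambda)$ for the Verma module. A weight $\lambda\in\CC^N$ is \emph{dominant} if $\lambda_i-\lambda_{i+1}\in\ZZ_{\ge0}$ for $i\ne m$. In that case $V(\lambda)$ is the irreducible module, $K(\lambda)$ the Kac module, and $P(\lambda)$ the finite dimensional projective cover of $V(\lambda)$. Every finite dimensional module of highest weight $\lambda$ is a quotient of $K(\lambda)$. For $\bl=(\lambda^1,\dots,\lambda^L)$ we put $V(\bl)=\bigotimes_lV(\lambda^l)$, and likewise for $\Delta$, $K$, $P$.

For generic $h$, the modules $\Delta(\lambda)$, $K(\lambda)$ and $V(\lambda)$ are deformations of the classical ones, with the same characters \cite{Zh}. We use bases in which their matrix elements are meromorphic in $h$ and regular at $h=0$. Set
\[
A(\lambda)=\{\lambda_i-i+1\}_{1\le i\le m},\qquad B(\lambda)=\{j-m-\lambda_{m+j}\}_{1\le j\le n},\qquad r(\lambda)=|A\cap B|.
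\]
The number $r(\lambda)$ is the atypicality. If it vanishes, then $P(\lambda)=K(\lambda)=V(\lambda)$. We call $\lambda$ \emph{separated} if no difference $a-b$, with $a\in A$ and $b\in B$, is an integer. Finally let $\varpi=(1^m|0^n)$. In $\bl+c\varpi$, the shift applies to every site.

\subsection{Bethe vectors}

Suppose that the sites have highest weights $\bl$, and let $\Omega$ be the product of the highest weight vectors. Then $t_{ii}(u)\Omega=\Lambda_i(u)\Omega$ with $\Lambda_i(u)=\prod_l\langle u-z_l+s_i\lambda_i^l\rangle$. Take sets $\bar u^k$ of $M_k$ \emph{roots of level $k$}, with $\bar u^0=\bar u^N=\emptyset$ and $M=\sum M_k$. Define
\begin{equation}\label{X}
f_k(u,v)=\frac{\langle u-v-s_k\rangle}{\langle u-v\rangle},\qquad
X_k(u)=\kappa_k\Lambda_k(u)\prod_{v\in\bar u^{k-1}}f_k(v,u)\prod_{v\in\bar u^k}f_k(u,v).
\end{equation}
The Bethe equations express that the poles of $\Lambda(u)=\sum_ks_kX_k(u)$ cancel:
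\begin{equation}\label{BE}
\frac{\kappa_k\Lambda_k(u)}{\kappa_{k+1}\Lambda_{k+1}(u)}\;
\frac{\prod_{v\in\bar u^{k-1}}f_k(v,u)}{\prod_{v\in\bar u^{k+1}}f_{k+1}(u,v)}
\prod_{v\in\bar u^k\setminus u}\frac{f_k(u,v)}{f_{k+1}(v,u)}=1,\qquad u\in\bar u^k.
\end{equation}
A solution is \emph{admissible} if no root is a zero of some $\Lambda_i$, and $\langle u-v\rangle$, $\langle u-v\pm1\rangle$ are non-zero for any two roots. It is \emph{non-degenerate} if the Jacobian of \eqref{BE} is non-zero.

List the roots as $u_1,\dots,u_M$, with levels $k_1\le\dots\le k_M$. Up to a scalar, the supertrace formula of \cite{BR} reads
\begin{equation}\label{Phi}
\Phi=\sum_{b_1,\dots,b_M}\pm\,\mathbb R_{b_1\dots b_M}\;t_{k_1b_1}(u_1)\cdots t_{k_Mb_M}(u_M)\,\Omega .
\end{equation}
Here $\mathbb R_{b_1\dots b_M}$ are the components of the image of the basis vector $(k_1+1,\dots,k_M+1)$ of $\cV^{\otimes M}$ under an ordered product of $R$-matrices, one for each pair of roots of different levels. For $h=0$ these matrices are $1+\Pi/(u-v)$, with $\Pi$ the graded permutation. We call $\Phi$ \emph{on-shell} if the roots form an admissible solution.

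The main theorem of \cite{BR}, applied to $\kappa T(u)$, states that $t(u)\Phi=\Lambda(u)\Phi$ for on-shell $\Phi$. For $h=0$, it is shown in \cite{Lu} that moreover, with $\mathsf S=e^{-\partial_u}$,
\begin{equation}\label{Lu}
\sum_{p\ge0}(-1)^pt_p(u)\,\mathsf S^p\quad\text{acts on $\Phi$ as}\quad(1-X_1(u)\mathsf S)^{s_1}\cdots(1-X_N(u)\mathsf S)^{s_N}.
\end{equation}

In PBW bases, the vector space $\Delta(\bmu)$ does not depend on $\bmu$, and $K(\bl+c\varpi)$ does not depend on $c$. In the following definition $h$, $\kappa$ and $z$ stay fixed.

\begin{definition}\label{reg}
A \emph{limit Bethe vector} of $K(\bmu)$ is a non-zero image in $K(\bmu)$ of a limit of multiples of on-shell vectors of $\Delta(\bmu')$, where $\bmu'\to\bmu$ and the roots converge. A \emph{regularised Bethe vector} of a quotient $\cH$ of $K(\bl)$ is a non-zero image in $\cH$ of a limit of limit Bethe vectors of $K(\bl+c\varpi)$, where $c\to0$ and the roots again converge.
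\end{definition}

By continuity, such a vector is an eigenvector of $t(u)$ with eigenvalue $\Lambda(u)$, evaluated at the limiting roots. These roots solve \eqref{BE} with the denominators cleared. If they are admissible and \eqref{Phi} does not vanish in $\cH$, the regularised vector is proportional to \eqref{Phi}.

\subsection{Main theorem}

\begin{theorem}\label{main}
Fix $L$ and a finite set $\Sigma$ of dominant weights. For generic parameters, in the Yangian as well as in the quantum case, the following holds for all finite dimensional modules $W_1,\dots,W_L$ whose composition factors have highest weights in $\Sigma$.
\begin{enumerate}
\item[(i)] If the $W_l$ are highest weight modules, then $\fB$ has simple spectrum on $\cH$, and all its eigenvectors are regularised Bethe vectors. The chains $V(\bl)$, $\bl\in\Sigma^L$, have pairwise disjoint spectra.
\item[(ii)] In general, $\cH=\bigoplus_\tau\cH[\tau]$, where $\tau$ runs over the eigenvalues of the chains $V(\bl)$, $\bl\in\Sigma^L$. Let $\tau$ belong to $V(\bl)$, put $r=\sum_lr(\lambda^l)$, and let $\widehat\Phi_\tau\in P(\bl)[\tau]$ be any lift of the corresponding regularised Bethe vector. Then
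\begin{equation}\label{iso}
\bigotimes_{l=1}^L\Hom(P(\lambda^l),W_l)\longrightarrow\cH[\tau],\qquad\phi\mapsto\phi(\widehat\Phi_\tau),
\end{equation}
is bijective. On the left-hand side $\fB$ acts by precomposition, through a surjective homomorphism
\[
\fB\longrightarrow\bigotimes_l\End P(\lambda^l)\cong\CC[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2).
\]
\item[(iii)] The chain $P(\bl)$ is the value at $c=0$ of a family which, for small $c\ne0$, is a direct sum of $2^r$ chains $K(\bmu+c\varpi)$. The space $P(\bl)[\tau]$ is the limit of the span of $2^r$ limit Bethe vectors, one in each summand.
\end{enumerate}
\end{theorem}

\section{Nested Bethe ansatz for generic highest weights}\label{s:gen}

We first invert \eqref{Lu}. Let $h=0$, let the $\kappa_k$ be distinct and non-zero, and write $X_k(u)=\kappa_ku^L(1+\sum_{j\ge1}X_{k,j}u^{-j})$. Absorb the factor $u^L$ into $\mathsf S$. The coefficient of $u^{-j}$ in the product \eqref{Lu} is then
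\[
-\prod_l(1-\kappa_l\mathsf S)^{s_l}\;\sum_k\frac{s_k\kappa_k\mathsf S}{1-\kappa_k\mathsf S}\,X_{k,j}
\]
plus terms involving only the $X_{k,j'}$ with $j'<j$. A Vandermonde system therefore gives $X_{k,j}$ recursively as the eigenvalue of an element $\widehat X_{k,j}\in\fB$ that does not depend on the solution or on the highest weights. In particular, distinct admissible solutions have distinct eigenvalues.

\begin{proposition}\label{verma}
Fix $M_1,\dots,M_{N-1}$. For generic parameters and a dense set of $\bl$, the corresponding weight space of $\Delta(\bl)$ has a basis of on-shell vectors, and they are eigenvectors of $\fB$.
\end{proposition}

\begin{proof}
All the data are rational in $\kappa,z,\bl$ and the roots, or in $\kappa$, $q$ and the corresponding powers of $q$. So it suffices to find a non-empty open set of good parameters and weights. We begin with $h=0$.

\emph{Step 1: solutions.} Take $z=0$ and $s_i\lambda_i^l=-\rho\,\theta_{il}$, with $\theta,\kappa$ generic and $\rho\to\infty$. Put $\ell_i(x)=\prod_l(x-\theta_{il})$ and $p_{ij}=\kappa_i\ell_i-\kappa_j\ell_j$. A \emph{mode} is a triple $\sigma=(i,j,x)$ with $i<j$ and $p_{ij}(x)=0$. There are $L$ modes for each pair $i<j$, and all the numbers $x$ are distinct. Choose integers $n_\sigma\ge0$, at most $1$ if $s_i\ne s_j$, with $\sum_{i\le k<j}n_\sigma=M_k$. By the PBW theorem, the number of choices is the dimension of the weight space.

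To the mode $\sigma$ attach $n_\sigma$ stacks, in the sense of \cite{BKSZ}. A stack consists of roots $u^{(i)},\dots,u^{(j-1)}$, one at each of these levels, at bounded mutual distances. As its coordinates we take $\eta$, defined by $u^{(i)}=\rho x+\sqrt\rho\,\eta$, and $w_k=f_k(u^{(k-1)},u^{(k)})$ for $i<k<j$. At $\rho=\infty$ the first $j-i-1$ equations of the stack become
\[
w_k=\frac{\kappa_i\ell_i(x)}{\kappa_k\ell_k(x)}.
\]
Replace the last equation by $\sqrt\rho$ times the logarithm of the product of all the equations of the stack. The $w_k$ cancel in this product, and at $\rho=\infty$ we get
\[
C\eta=\sum_{\eta'}\frac{s_i+s_j}{\eta-\eta'},\qquad C=(\log\ell_i/\ell_j)'(x)\ne0,
\]
where the sum runs over the other stacks of the same mode. For $n_\sigma=1$ the solution is $\eta=0$. Otherwise it is given by the rescaled zeros of a Hermite polynomial, and the Jacobian is proportional to the identity plus a positive semi-definite matrix. The implicit function theorem in $\rho^{-1/2}$ gives a non-degenerate solution of \eqref{BE}. It is admissible, because $\kappa_k$ varies $w_k$ freely.

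\emph{Step 2: these vectors are non-zero.} Let $d=\sum n_\sigma$. We compute the component of PBW degree $d$ of \eqref{Phi}, expanding each $t_{kb}$ into products of entries of the Lax matrices. A diagonal entry is $\rho(x-\theta_{kl})+o(\rho)$. An entry above the diagonal is of order $1$ and raises the degree by at most one. An entry below the diagonal does not raise the degree, and its part of order $\rho$ lowers it. Hence the component is $O(\rho^{LM-d})$. Only the products with $d$ entries above the diagonal and none below contribute at this order.

The $R$-matrices linking different stacks tend to $1$. So at leading order each stack carries its own weight, and must use exactly one entry above the diagonal. It thus contributes $t_{ij}\,t_{i+1,i+1}\cdots t_{j-1,j-1}$. The coefficient is $\pm\prod_k(u^{(k+1)}-u^{(k)})^{-1}$, because the index $j$ has to be passed down one level at a time. The component is therefore asymptotic to a non-zero multiple of
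\[
\prod_{\rm stacks}\Big(\sum_{l=1}^L\ \prod_{l'<l}(x-\theta_{il'})\prod_{l'>l}(x-\theta_{jl'})\;e_{ji}^{\langle l\rangle}\Big)\,\Omega .
\]
The $L$ polynomials in $x$ appearing here are linearly independent. Hence so are the $L$ linear forms attached to the modes of type $(i,j)$, and the product is non-zero.

Our vectors have distinct eigenvalues, so they form a basis. As the solutions are non-degenerate, this persists for nearby parameters, including small $h\ne0$.

\emph{Step 3: higher transfer matrices for $h\neq0$.} Suppose first that $L>2M$. The solutions of step 1 have
\[
\Lambda(\rho\zeta)=\rho^L\sum_ks_k\kappa_k\ell_k(\zeta)-\rho^{L-1}\sum_\sigma n_\sigma\frac{p_{ij}(\zeta)}{\zeta-x}+o(\rho^{L-1}).
\]
Assume that two choices $n\neq n'$ give the same second term identically. Some $p_{ij}$ then has a root $x'$ with $n_\sigma\ne n'_\sigma$ and a root $x''$ with $n_\sigma=n'_\sigma=0$. The discriminants of the $p_{ij}$ are distinct irreducible hypersurfaces. So there is a monodromy exchanging $x'$ and $x''$ and fixing all other modes. It yields $(\zeta-x')^{-1}=(\zeta-x'')^{-1}$, which is absurd. Thus $t(u)$ alone generically has simple spectrum, for $h=0$ and hence for generic $h$. Its eigenvectors are then eigenvectors of $\fB$.

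For arbitrary $L$, add sites $\Delta(0)$ in general position, which does not change \eqref{BE}. A non-degenerate solution is a limit of solutions for generic long chains, so its vector is an eigenvector of $\fB$. Now project the added sites onto their trivial quotients.
\end{proof}

\section{Chains with one site}\label{s:one}

In this section $h=0$, $L=1$ and $z=0$. The Bethe algebra is then a subalgebra $\fB_\kappa$ of $U(\fg)$.

\subsection{Preliminaries}

Put $\chi_k=1/\kappa_k$ and $\chi_{kl}=\chi_k-\chi_l$. For $\xi\in\CC^N$ define
\[
H(\xi)=\sum_{k<l}w_{kl}\,s_k\,e_{lk}e_{kl},\qquad w_{kl}=w_{lk}=\frac{\xi_k-\xi_l}{\chi_{kl}} .
\]

\begin{lemma}\label{contains}
Let the $\kappa_k$ be distinct and non-zero. Then $\fB_\kappa$ contains the $e_{kk}$ and the $H(\xi)$. For each polynomial $g$, it also contains the central element $Z_g$ acting on $\Delta(\lambda)$ by $\sum_{a\in A}g(a)-\sum_{b\in B}g(b)$.
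\end{lemma}

\begin{proof}
By \eqref{X}, $s_kX_{k,1}$ is the $k$th entry of the weight of $\Phi$. Moreover the roots cancel in
\[
\prod_{i\le m}\frac{X_i(u-i+1)}{\kappa_i}\ \prod_{j\le n}\frac{\kappa_{m+j}}{X_{m+j}(u-m+j)}=\frac{\prod_{a\in A}(u+a)}{\prod_{b\in B}(u+b)} .
\]
By proposition \ref{verma} these become identities for the operators $\widehat X_{k,j}$ on all Verma modules, which together are faithful. This gives the $e_{kk}$ and, after taking the logarithm, the $Z_g$.

Next expand the antisymmetriser in $t_p(u)$ as a sum over permutations, and decompose these into cycles. Modulo polynomials in the $e_{kk}$, the coefficient of $u^{p-2}$ is a combination of $G_2,\dots,G_p$, where
\[
G_p=\sum_{i=1}^{p-1}\str(\kappa^i\EE\,\kappa^{p-i}\EE),
\]
and the coefficient of $G_p$ is $\pm\frac12$. Modulo the same polynomials, $G_p=-2H(\kappa_1^{p-1},\dots,\kappa_N^{p-1})$. These vectors $\xi$ span $\CC^N$.
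\end{proof}

Let $\fg'\subset\fg$ be the subalgebra with indices $2,\dots,N$, and let $Z_g'$ be its central elements. At $\kappa_1=0$ the $t_p(u)$ become the transfer matrices of $\fg'$, with twist $\kappa'=(\kappa_2,\dots,\kappa_N)$. Let $\fu$ be the span of the $e_{1j}$ with $j>1$, and put $y=\sum s_je_{ij}\otimes e_{ji}$. We shall use two identities, both checked on generic Verma modules:
\begin{align}
Z_g&=Z_g\otimes1+g(y+1)-g(y)&&\text{on }W\otimes\cV,\label{Zy}\\
Z_g&=g(e_{11})+Z'_{g(\cdot-1)}&&\text{on vectors killed by $\fu$, if $m\ge1$.}\label{Zu}
\end{align}

\begin{lemma}\label{sep}
Let $\lambda$ be dominant and separated. For generic $\kappa$, each eigenvalue of $K(\lambda)$ has multiplicity one in $\Delta(\lambda)$.
\end{lemma}

\begin{proof}
We use induction on $N$. The property is open, so we may check it at $\kappa_1=0$. Over $\fg'$, the composition factors of $K(\lambda)$ are modules $K(\mu)$ with $\mu$ separated. The module $\Delta(\lambda)$ is filtered by Verma modules $\Delta(\mu')$ with distinct highest weights, since the monomials in the $e_{j1}$ have distinct weights.

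Suppose that an eigenvalue $\tau'$ of $K(\mu)$ occurs in $\Delta(\mu')$. By lemma \ref{contains} the $Z'_g$ take the same values on $\mu$ and $\mu'$. No cancellation between $A$ and $B$ is possible, so $\mu'$ lies in the shifted Weyl orbit of $\mu$. If $\mu'\ne\mu$, inducing Verma's embeddings from the even subalgebra embeds $\Delta(\mu')$ in the kernel of $\Delta(\mu)\to K(\mu)$. By induction $\tau'$ does not occur in this kernel. So $\mu'=\mu$, and the multiplicity is one.
\end{proof}

\subsection{A scalar product on Kac modules}

Here $a,b\le m<i,j$. Write $\Delta(\lambda)=\bigwedge(\psi_{ia})\otimes\Delta_0(\lambda)$, where $\Delta_0(\lambda)$ is the Verma module of $gl(m)\oplus gl(n)$, with generators $e^0$. With $\partial_{ia}=\partial/\partial\psi_{ia}$, the action of $\fg$ is
\begin{gather*}
e_{ia}=\psi_{ia},\qquad e_{ab}=e^0_{ab}-\sum_i\psi_{ib}\partial_{ia},\qquad e_{ij}=e^0_{ij}+\sum_a\psi_{ia}\partial_{ja},\\
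e_{ai}=\sum_be^0_{ab}\partial_{ib}+\sum_je^0_{ji}\partial_{ja}-\sum_{j,b}\psi_{jb}\partial_{ja}\partial_{ib}.
\end{gather*}
Define a symmetric bilinear form as follows. On $\Delta_0(\lambda)$ take the Shapovalov form. Declare the monomials $\prod\psi_{ia}$ orthogonal, with squares $\prod\chi_{ai}$. Thus $\psi_{ia}^*=\chi_{ai}\partial_{ia}$ and $(e^0_{kl})^*=e^0_{lk}$.

\begin{proposition}\label{pos}
The elements of $\fB_\kappa$ are symmetric for this form. Consequently, let $\lambda$ be real and dominant, and let the $\chi_k$ be real, distinct and non-zero, with $\chi_a>\chi_i$ for all $a\le m<i$. Then $\fB_\kappa$ is diagonalisable on $K(\lambda)$.
\end{proposition}

\begin{proof}
Substitute the above formulas in $H(\xi)$. The multiples of $e^0_{lk}e^0_{kl}$ are symmetric, and so are the terms built from the $e^0_{kk}$ and the number operators. The remaining terms are
\begin{align*}
&(w_{ai}-w_{ab})\;e^0_{ab}\psi_{ia}\partial_{ib}&&(a\ne b),\\
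&(w_{ai}-w_{ij})\;e^0_{ji}\psi_{ia}\partial_{ja}&&(i\ne j),\\
&(w_{ab}+w_{ij}-w_{ai}-w_{bj})\;\psi_{ia}\psi_{jb}\partial_{ja}\partial_{ib}&&(a<b,\ i\ne j).
\end{align*}
Their sum is symmetric provided that $\chi_{ai}(w_{ai}-w_{ab})$ is symmetric in $a,b$, and that
\[
\chi_{ai}(w_{ai}-w_{ij})\qquad\text{and}\qquad\chi_{ai}\chi_{bj}(w_{ab}+w_{ij}-w_{ai}-w_{bj})
\]
are symmetric in $i,j$. Now $w_{kl}$ is the derivative of $\log\chi_{kl}$ in the direction $\xi$. The three conditions are therefore the derivatives of the identities
\[
\chi_{ai}-\chi_{bi}=\chi_{ab},\qquad\chi_{aj}-\chi_{ai}=\chi_{ij},\qquad\chi_{ai}\chi_{bj}-\chi_{aj}\chi_{bi}=\chi_{ab}\chi_{ij}.
\]
Hence $H(\xi)$ is symmetric.

In the PBW basis $\prod e_{lk}^{n_{kl}}\Omega$, the matrix of $H(\xi)$ has degree one in $\lambda$. Its linear part is triangular with respect to the PBW degree, with diagonal entries $\sum n_{kl}w_{kl}(s_k\lambda_k-s_l\lambda_l)$. So for generic $\lambda,\chi,\xi$, the operator $H(\xi)$ has distinct eigenvalues on a given weight space. Each coefficient of $t_p(u)$ commutes with it by lemma \ref{contains}. It is thus a polynomial in $H(\xi)$, and is symmetric. By continuity this holds for all $\lambda$ and $\chi$.

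Under the stated conditions the form descends to $K(\lambda)$ and is positive definite on the real span of the PBW vectors. The coefficients of the $t_p(u)$ are then commuting real symmetric operators.
\end{proof}

\subsection{Translation functors}

In this subsection the weights are integral and the modules finite dimensional. We recall some facts from \cite{Br} and \cite[sections 1 and 2]{BS}. Given a dominant $\nu$, label an integer by $\times$ if it lies in $A(\nu)$ only, by $\circ$ if it lies in $B(\nu)$ only, by $\vee$ if it lies in both, and by $\wedge$ otherwise. Repeatedly join a $\vee$ to a $\wedge$ immediately on its right, ignoring $\times$, $\circ$ and the vertices already joined. This produces $r(\nu)$ non-crossing cups.
\begin{itemize}
\item The multiplicity of $K(\mu)$ in a Kac filtration of $P(\nu)$ equals that of $V(\nu)$ in $K(\mu)$. It is $1$ if $\mu$ is obtained from $\nu$ by reversing some cups, that is, exchanging their end labels, and it is $0$ otherwise. Projective modules are determined by their Kac multiplicities.
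\item Let $F_iW$ be the generalised eigenspace of $y$ on $W\otimes\cV$ for the eigenvalue $i$. The functor $F_i$ is exact and has a biadjoint $E_i$, defined with $\cV^*$. On Kac filtrations, $F_i$ moves an element of $A$ from $i$ to $i+1$, or an element of $B$ from $i+1$ to $i$. The functor $E_i$ makes the reverse moves.
\item On $W\otimes\cV^{\otimes D}$, let $y_p$ be the operator $y$ between the $p$th copy of $\cV$ and everything on its left. The $y_p$ commute, and $y_{p+1}=\sigma_py_p\sigma_p+\sigma_p$, where $\sigma_p$ permutes the copies $p$ and $p+1$.
\end{itemize}

Write $\HH_\nu=\Hom(P(\nu),\,\cdot\,)$. We shall often use the following consequence of the five lemma.
\begin{itemize}
\item[$(*)$] A natural transformation between exact functors is bijective if it is so on irreducible modules. In particular, let $G$ be exact with $\dim G(V(\mu))=\delta_{\mu\nu}$. If $w\in G(P(\nu))$ has non-zero image in $G(V(\nu))$, then $\phi\mapsto G(\phi)w$ is an isomorphism $\HH_\nu\cong G$.
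\end{itemize}
This remains true if the composition factors are restricted to a set containing those of $P(\nu)$. Let $F_i^{(k)}$ denote the coinvariants of the symmetric group in $F_i^k$. The last part of the next lemma is an instance of the $sl_2$ relations of \cite{CR}.

\begin{lemma}\label{transl}
For $k\ge1$, the functor $\HH_\nu F_i^{(k)}$ is zero or isomorphic to some $\HH_{\nu'}$, unless $k=1$ and $(i,i+1)$ is a cup of $\nu$. In that case let $\nu'$ be $\nu$ with this cup replaced by $\times\circ$. Then $P(\nu)=F_iP(\nu')$, the operator $y-i$ is non-zero on $F_iV(\nu')$, and the map
\[
\HH_{\nu'}(W)^{\oplus2}\to\HH_\nu(F_iW),\qquad(\phi,\phi')\mapsto F_i\phi+(y-i)F_i\phi',
\]
is bijective.
\end{lemma}

\begin{proof}
We have $\HH_\nu F_i^k=\Hom(E_i^kP(\nu),\cdot)$. Compute $E_iP(\nu)$ from the Kac filtration, according to the labels at $i,i+1$. Let $\bullet$ stand for $\vee$ or $\wedge$.
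\begin{itemize}
\item The labels $\circ\bullet$ or $\bullet\times$ are exchanged, and the labels $\circ\times$ become a new cup. The result is an indecomposable projective.
\item The labels $\bullet\bullet$ become $\times\circ$. If they form one cup, we get $P(\nu')^{\oplus2}$. If neither lies on a cup, we get zero. Otherwise two cups merge, or one cup disappears, and the result is indecomposable.
\item In the other cases the result is zero.
\end{itemize}
Hence $E_i^3=0$. Also $E_i^2P(\nu)$ vanishes except for $\circ\times$, where it is two copies of an indecomposable projective. On $\HH_\nu F_i^2W$ we have $\mathrm{tr}\,\sigma_1=\mathrm{tr}\,y_2-\mathrm{tr}\,y_1=0$, so the coinvariants have half the dimension. The first assertion now follows from $(*)$.

In the case of a cup, $F_iP(\nu')=P(\nu)$ by the Kac filtration, and $F_i^2V(\nu')\ne0$ by the above. If $y=i$ on $F_iV(\nu')$, then $y_2-i=\sigma_1$ on $F_i^2V(\nu')$. This is impossible, since $y_2-i$ is nilpotent. Let $\pi:P(\nu')\to V(\nu')$ be the projection. Then $F_i\pi$ is surjective, so $F_i\pi$ and $(y-i)F_i\pi$ form a basis of the two-dimensional space $\HH_\nu(F_iV(\nu'))$. For the other irreducible modules both sides vanish. Apply $(*)$.
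\end{proof}

The isomorphism in the following lemma is in \cite{BS}. We need in addition the statement about the centre, and the deformation used in the proof.

\begin{lemma}\label{End}
$\End P(\nu)\cong\CC[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$ with $r=r(\nu)$, and this algebra is generated by the $Z_g$.
\end{lemma}

\begin{proof}
One can clear an innermost cup of $\times$ and $\circ$ by exchanges, and then replace it by $\times\circ$. Hence $P(\nu)$ is obtained from a typical module $K(\nu^0)$ by a sequence of functors $E_i$, $F_i$, each of which either exchanges two labels or creates a cup. By $(*)$, an exchange does not alter the endomorphism algebra. Let $x_j$ be the operator $y-i$ of the step that creates the $j$th cup. The $x_j$ commute, and by lemma \ref{transl} their square-free monomials form a basis of $\End P(\nu)$.

Apply the same functors to $K(\nu^0+c\varpi)$ with $c$ small, keeping at each step the eigenvalues close to the previous one. This gives a holomorphic family $P_c(\nu)$. For $c\ne0$ it is the direct sum of the $2^r$ modules $K(\mu+c\varpi)$, where $\mu$ is obtained by reversing cups. On such a summand, $x_j=c$ if the $j$th cup is reversed, and $x_j=0$ otherwise. Let $\alpha_j<\beta_j$ be the ends of this cup in $\nu$. Then $x_j(x_j-c)=0$ and
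\[
Z_g=\mathrm{const}+\sum_j\frac{g(\beta_j+c)-g(\beta_j)-g(\alpha_j+c)+g(\alpha_j)}{c}\;x_j .
\]
At $c=0$ we obtain $x_j^2=0$ and $Z_g=\mathrm{const}+\sum_j(g'(\beta_j)-g'(\alpha_j))x_j$. A suitable $g$ isolates any given $x_j$.
\end{proof}

\subsection{Simplicity of the spectrum}

\begin{proposition}\label{simple}
For any finite set $\Sigma$ of dominant weights and generic $\kappa$, the spectrum of $\fB_\kappa$ on $\bigoplus_{\lambda\in\Sigma}V(\lambda)$ is simple.
\end{proposition}

\begin{proof}
The $e_{kk}$ distinguish the classes of weights modulo $\ZZ^N$, so we may assume that $\Sigma$ lies in one class. Separated weights are distinguished by the $Z_g$, and lemma \ref{sep} applies to them. This covers $mn=0$. Otherwise we tensor with a one-dimensional module, which only shifts $u$, and assume that $\Sigma$ is integral. We argue by induction on $m$.

The twists of proposition \ref{pos} are Zariski dense, and a cyclic diagonalisable module has simple spectrum. So it suffices to show that the direct sum is a cyclic $\fB_\kappa$-module for generic $\kappa$. Cyclicity is an open condition. By lemma \ref{contains}, we may therefore let $\kappa_1\to0$ and prove cyclicity for the algebra generated by $\fB_{\kappa'}$, $e_{11}$ and the $Z_g$.

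Write $W_d$ for the eigenspace $e_{11}=d$ of a module $W$. By induction and $(*)$, the generalised eigenspaces of $\fB_{\kappa'}$ on the $\fg'$-modules that we meet are the functors $\HH_\nu$, with $\nu$ a weight of $\fg'$. Since $\fB_{\kappa'}$ contains the $Z'_g$, we are reduced to the following.

\emph{Claim.} Fix $\nu$, $d$ and the values of the $Z_g$ on $V(\lambda)$. Then $\HH_\nu(V(\lambda)_d)$ is non-zero for at most one $\lambda\in\Sigma$, and it is a cyclic module for the $Z'_g$.

\emph{Step 1: from restriction to a tensor product.} Let $Y=V(\lambda)\otimes\Sym^D\cV$ with $D$ large. Identify $\Sym^D\cV$ with the polynomials of degree at most $D$ in the last $N-1$ coordinates, on which $\fu$ acts by derivatives. Evaluation at the origin is then an isomorphism of $\fg'$-modules from the invariants $Y^\fu$ to $V(\lambda)$. It lowers $e_{11}$ by $D$.

Apply Pieri's rule to $K(\lambda)\otimes\Sym^D\cV$. It shows that for the composition factors $V(\mu)$ of $Y$, the entries $\mu_2,\dots,\mu_N$ are bounded independently of $D$. So $\mu_1$ is a $\times$ far to the right of all other symbols, and is determined by the $Z_g$. The composition factors with $\mu_1=D+d$ thus form a direct summand $Y'$, and
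\[
V(\lambda)_d\cong(Y')^{\fu}=Y'_{D+d}.
\]
Put $\tilde\nu=(D+d,\nu)$. On modules all of whose composition factors have $\mu_1=D+d$, the functor $W\mapsto\HH_\nu(W_{D+d})$ is exact, and has dimension $\delta_{\mu\tilde\nu}$ on $V(\mu)$. For large $D$, these modules include $P(\tilde\nu)$. By $(*)$,
\[
\HH_\nu(V(\lambda)_d)\cong\HH_{\tilde\nu}(Y).
\]
By \eqref{Zu}, the $Z_g$ acting on the right-hand side correspond to polynomials in the $Z'_g$ on the left.

\emph{Step 2: ordering the functors.} The module $V(\lambda)\otimes\cV^{\otimes D}$ is the sum of the modules $F_{\mathbf i}V(\lambda)=F_{i_D}\cdots F_{i_1}V(\lambda)$. By \eqref{Zy}, the words $\mathbf i$ contributing to $\HH_{\tilde\nu}$ are the rearrangements of a single multiset, which depends on $\lambda$ only through the values of the $Z_g$.

Let $\mathrm{pr}$ be the projection onto $Y$. The operator $\varphi_p=\sigma_p(y_p-y_{p+1})+1$ intertwines $y_p$ and $y_{p+1}$, so it exchanges the letters $i_p$ and $i_{p+1}$. It satisfies
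\[
\mathrm{pr}\circ\varphi_p=\mathrm{pr}\circ(y_p-y_{p+1}+1).
\]
If $i_p>i_{p+1}$, the last factor is invertible on $F_{\mathbf i}V(\lambda)$. So the image of every word in $Y$ lies in that of the increasing word. If $i$ occurs $k_i$ times in it, then $\HH_{\tilde\nu}(Y)$ is a quotient of
\[
\HH_{\tilde\nu}\big(\cdots F_{i+1}^{(k_{i+1})}F_i^{(k_i)}\cdots V(\lambda)\big).
\]

\emph{Step 3.} Remove the functors one at a time with lemma \ref{transl}. The last space is zero, or it is generated from $\HH_{\nu^0}(V(\lambda))$ by those $y_p$ for which $k_{i_p}=1$. Here $\nu^0$ depends only on $\tilde\nu$ and the $k_i$. So the space vanishes unless $\lambda=\nu^0$, and it is then cyclic for these $y_p$.

Finally, by \eqref{Zy}, for each polynomial $f$ the sum $\sum_pf(y_p)$ acts on $F_{\mathbf i}V(\lambda)$ as some $Z_g$ plus a scalar. Choose $f(x)$ equal to $x$ to high order at $i_p$, and to $0$ to high order at the other letters. When $k_{i_p}=1$, the sum is $y_p$. This proves the claim.
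\end{proof}

\section{General chains}\label{s:chain}

\subsection{Deformation of the projective modules}

Repeat the construction of $P_c(\nu)$ in lemma \ref{End} for the quantum superalgebra, with $y$ replaced by $(\mathcal R_{21}\mathcal R_{12}-1)/2h$, where $\mathcal R$ is its $R$-matrix. The resulting modules are meromorphic in $h$, and reduce to the previous ones at $h=0$. For generic $h$ and small $c\ne0$, they split into Kac modules as before. When a cup is created, $y$ now takes the two values $(q^{2i}-1)/2h$ and $(q^{2i+2c}-1)/2h$. Subtracting the first one, we again obtain commuting endomorphisms $x_j$, with $x_j^2=0$ at $c=0$.

For generic $h$ the square-free monomials in the $x_j$ remain independent, while the dimensions of spaces of homomorphisms do not exceed their values at $h=0$. So $P_0(\nu)$ has the same endomorphism algebra as in lemma \ref{End}, and has no map to $V(\mu)$ for $\mu\neq\nu$. It is projective, being a summand of a typical Kac module tensored with a finite dimensional module. Hence it is $P(\nu)$.

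An atypical weight that is not integral becomes so after tensoring with a one-dimensional module. For typical $\nu$, we put $P_c(\nu)=K(\nu+c\varpi)$.

\subsection{Separation of the sites}

Let $\Sigma^+$ be the set of highest weights of the composition factors of the $P(\lambda)$, $\lambda\in\Sigma$. Fix $c_0$ such that $\mu+c_0\varpi$ is separated for all $\mu\in\Sigma^+$.

\begin{lemma}\label{three}
For generic parameters:
\begin{enumerate}
\item[(a)] $\fB$ has simple spectrum on $\bigoplus_{\bmu\in(\Sigma^+)^L}V(\bmu)$;
\item[(b)] for $\bl\in\Sigma^L$ and each eigenvalue $\tau$ of $V(\bl)$, the $\fB$-module $P(\bl)[\tau]$ is cyclic;
\item[(c)] for $\bmu\in(\Sigma^+)^L$, each eigenvalue of $K(\bmu+c_0\varpi)$ has multiplicity one in $\Delta(\bmu+c_0\varpi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h=0$, $z_l=l\rho$ and $\rho\to\infty$. Then $t_p(z_l+u)\prod_{l'\ne l}(z_l-z_{l'})^{-p}$ tends to the one-site operator $t_p(u)$ at site $l$. So every element of $\fB_\kappa^{\otimes L}$ is the limit of an element of $\fB$ that is meromorphic in the parameters and regular at $h=0$.

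For $\fB_\kappa^{\otimes L}$, property (a) is proposition \ref{simple} and (c) is lemma \ref{sep}. By (a) and $(*)$, $P(\bl)[\tau]\cong\bigotimes_l\End P(\lambda^l)$, so (b) follows from lemmas \ref{contains} and \ref{End}.

Each property is implied by the non-vanishing of a meromorphic function whose limit is non-zero. For (a), take the discriminant of a suitable element $b$. For (c), take a discriminant and a resultant on finitely many weight spaces. For (b), let $Q$ be a high power of the characteristic polynomial of $b$ on the irreducible chains other than $V(\bl)$. The image of $Q(b)$ in $P(\bl)$ is the sum of the spaces in (b), and its cyclicity is expressed by a non-zero minor. So the three properties hold generically, for $h=0$ and in the quantum case.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Take the parameters generic for lemma \ref{three}, and for proposition \ref{verma} in the finitely many weight spaces involved.

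\emph{Convergence of the roots.} Consider admissible solutions along a sequence $\bmu'\to\bmu\in(\Sigma^+)^L$. For $h=0$, pass to a subsequence along which each root converges or tends to infinity. Suppose that $n_k$ roots of level $k$ tend to infinity, and multiply their equations \eqref{BE}. The factors linking two of these roots cancel, and in the limit $\prod_k(\kappa_k/\kappa_{k+1})^{n_k}=1$. For $h\ne0$, apply the same argument to the roots with $q^{2u}\to\infty$, or to those with $q^{2u}\to0$. It equates the same product to a power of $q$ from a finite list. For generic $\kappa$ this forces all $n_k=0$. So for $\bmu'$ near $\bmu$ the roots stay in a compact set (modulo $i\pi/h$ if $h\ne0$), and converge along subsequences.

\emph{Part (i).} Property (c) is analytic in $c_0$, so it holds for all small $c\ne0$ in place of $c_0$. For such $c$, an eigenvalue of $K(\bmu+c\varpi)$ has a one-dimensional generalised eigenspace in $\Delta(\bmu+c\varpi)$, and this line has non-zero image in $K(\bmu+c\varpi)$. It varies continuously with the highest weights, and by proposition \ref{verma} it is spanned by an on-shell vector for a dense set of them. So every eigenvector of $K(\bmu+c\varpi)$ is a limit Bethe vector.

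Kac modules have no repeated composition factor. By (a), the spectrum of $K(\bl)$ is therefore simple for $\bl\in\Sigma^L$. Its eigenvectors are then limits of those of $K(\bl+c\varpi)$. A chain of highest weight modules is a quotient of $K(\bl)$, and its eigenvectors are images of those of $K(\bl)$. The disjointness of the spectra is part of (a).

\emph{Part (ii).} The chain $\cH$ is filtered by chains $V(\bl)$, which gives the decomposition. Both sides of \eqref{iso} are exact in each $W_l$. By (a), the map is bijective when all the $W_l$ are irreducible with weights in $\Sigma^+$. Applying $(*)$ to one site at a time proves that it is bijective whenever their composition factors lie in $\Sigma^+$.

Now take $W_l=P(\lambda^l)$. Each $b\in\fB$ determines a unique $x_b\in\bigotimes_l\End P(\lambda^l)$ with $b\,\widehat\Phi_\tau=x_b(\widehat\Phi_\tau)$. Module maps commute with $\fB$, so $b\,\phi(\widehat\Phi_\tau)=(\phi\circ x_b)(\widehat\Phi_\tau)$ for every $\phi$. In particular $b\mapsto x_b$ is a homomorphism. By (b), its image has dimension at least $2^r$, so it is surjective.

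\emph{Part (iii).} Use the family $\bigotimes_lP_c(\lambda^l)$. The sum of its generalised eigenspaces with eigenvalues close to $\tau$ depends continuously on $c$. Each of the $2^r$ chains $K(\bmu)$ contains $V(\bl)$ exactly once. So for small $c\ne0$, each summand $K(\bmu+c\varpi)$ contributes one eigenvector, which is a limit Bethe vector by the proof of (i). \qed

\section{Application to indecomposable representations}\label{s:app}

A pseudo-vacuum will mean a product $v_1\otimes\dots\otimes v_L$ of highest weight vectors $v_l\in W_l$. It generates a chain of highest weight modules inside $\cH$.

\begin{corollary}
Let $\cH\ne0$ be as in theorem \ref{main}.
\begin{enumerate}
\item[(i)] The regularised Bethe vectors built on all pseudo-vacua span $\cH$ if and only if each $W_l$ is generated by highest weight vectors. This fails as soon as one site carries an atypical $P(\lambda)$.
\item[(ii)] In the Yangian case, $\fB$ is diagonalisable on $\cH$ if and only if the centre of $U(\fg)$ is diagonalisable on each $W_l$.
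\item[(iii)] On $\cH[\tau]$, the Jordan blocks of any element of $\fB$ have size at most $r+1$. On $P(\bl)[\tau]$, some element of $\fB$ has exactly $\binom rj-\binom r{j-1}$ blocks of size $r+1-2j$, for $0\le j\le r/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By theorem \ref{main}(i), these vectors span the tensor product of the submodules generated by highest weight vectors. An atypical $P(\lambda)$ has a unique maximal submodule and is larger than $K(\lambda)$, so it is not generated by such vectors.

(ii) By theorem \ref{main}(ii), $\fB$ is diagonalisable exactly when the $x_j$ act by zero on all the spaces $\Hom(P(\lambda),W_l)$. By lemma \ref{End}, this means that the centre acts on these spaces by scalars. Their images span $W_l$.

(iii) The $(r+1)$st power of the maximal ideal of $\CC[x_1,\dots,x_r]/(x_j^2)$ vanishes. The element $\sum x_j$ acts on this algebra as the $sl_2$ raising operator on $(\CC^2)^{\otimes r}$.
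\end{proof}

The theorem does not extend to periodic boundary conditions, even for irreducible sites and generic inhomogeneities.

\begin{proposition}
Let $m,n\ge1$, $h=0$ and $\kappa=1$. There is a chain with two irreducible sites on which $t(u)$ is not diagonalisable, for any $u$, $z_1$, $z_2$.
\end{proposition}

\begin{proof}
Take $V(\nu')\otimes\cV$, where $\nu'$ has labels $\times\circ$ at $i,i+1$. The operator $\str\EE=\sum e_{kk}$ is a scalar at each site, so $t(u)$ is a scalar plus $y$. By lemma \ref{transl}, $y-i$ is nilpotent and non-zero on $F_iV(\nu')$.
\end{proof}

Two questions remain open here. We have not determined the exceptional parameters, so the theorem does not cover a prescribed choice such as the homogeneous chain. We also do not know whether the limits in definition \ref{reg} can be avoided, that is, whether for generic parameters the vectors \eqref{Phi} with admissible roots already span every irreducible chain.

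\end{document}
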